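\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Y}{\mathcal Y}
\newcommand{\HK}{\mathcal H_K}
\newcommand{\Co}{\mathcal C_0}
\newcommand{\CoY}{\mathcal C_0(X;\Y)}
\newcommand{\CoR}{\mathcal C_0(X;\mathbb R)}
\newcommand{\CY}{\mathcal C(X;\Y)}
\newcommand{\LY}[1]{L^{#1}(X,\mu;\Y)}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\de}{\,{\rm d}}

\title{Universality of vector valued kernels\\ without vector measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Carmeli, De~Vito, Toigo and
Umanit\`a: a vector valued reproducing kernel Hilbert space contained in
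$\CoY$ is uniformly dense if and only if it is dense in $\LY p$ for every
probability measure $\mu$. The proof is a single separation argument among
real valued functions. The description of the dual of $\CoY$, on which the
original proof rests, is not used and is recovered as a consequence.
\end{abstract}

\section{Introduction}

A kernel method for learning a function from an input space $X$ to a Hilbert
space $\Y$ chooses its estimate in a reproducing kernel Hilbert space $\HK$.
The error is measured in $\LY2$, where the law $\mu$ of the inputs is not
known, so one wants $\HK$ to be dense in all these spaces at once. Kernels
with this property are called \emph{universal} in \cite{CDTU}. The same word
is used for uniform approximation on compact sets, see \cite{St,MXZ} for
scalar kernels and \cite{CMPY} for operator valued ones.

The main theorem of Carmeli, De~Vito, Toigo and Umanit\`a
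\cite[Theorem~1]{CDTU} connects the two kinds of approximation. If $\HK$ is
contained in the space $\CoY$ of continuous functions vanishing at infinity,
then $K$ is universal exactly when $\HK$ is uniformly dense in $\CoY$, and the
exponent $2$ may be replaced by any $p\in[1,\infty)$. The difficulty is to
produce, from a failure of uniform density, one probability measure for which
$L^p$ density fails.

In \cite{CDTU} this is done by taking a functional on $\CoY$ that annihilates
$\HK$ and writing it as an integral. The appendix of that paper supplies the
representation: it extends Singer's theorem \cite{Si} to locally compact
spaces and combines it with a Radon--Nikodym theorem for vector measures. The
related criteria in \cite{CMPY,Gu} also rest on the dual of a space of vector
valued functions; for their scalar counterpart see \cite{SFL}. The simplest
proof of Singer's theorem known to us is Hensgen's \cite{He}, which works on
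the product of $X$ with the unit ball of $\Y^*$; see also \cite[Section~2]{KS}
and, for locally compact spaces, \cite{Me}.

We do not look for an annihilating functional. Instead we fix a function $f$
that cannot be approximated and keep only the \emph{pointwise errors}
\[
 x\longmapsto\no{f(x)-g(x)},\qquad g\in\HK .
\]
These are real functions, and their majorants form a convex set at positive
distance from the origin. A functional separating this set from a ball is
automatically positive, and after normalization it is the required probability
measure.

Separating a set of majorants is a classical device from the theory of minimax
theorems and convex inequalities, see \cite{Fa,FGH}. It is written out for
convex families of real continuous functions on a compact space in \cite{Le},
and a similar separation gives Pietsch's domination theorem \cite{Pi}.
Lemma~\ref{key} below is a minimax statement of this kind, and we claim no
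novelty for the device. Our contribution is the observation that, applied to
the pointwise errors, it removes all vector valued duality from the
universality theorem. We have not seen this argument in the literature on
kernels.

Section~\ref{background} fixes the notation and states the three textbook facts
we use. Section~\ref{secC0} contains the whole proof of the main theorem.
Section~\ref{seccompact} derives the companion results
\cite[Theorems~2--4]{CDTU}, and Appendix~\ref{dual} shows that the
representation theorem \cite[Theorem~7]{CDTU} follows from the same lemma.

\section{Background}\label{background}

\subsection{Notations and assumptions}

The setting is that of \cite{CDTU}: $X$ is a nonempty, locally compact, second
countable Hausdorff space, and $\Y$ is a separable complex Hilbert space with
norm $\no\cdot$ and scalar product $\scal\cdot\cdot$. The spaces $\CoY$ and
$\CoR$ carry the uniform norm $\no\cdot_\infty$. The space $\CY$ of all
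continuous functions carries the compact-open topology, given by the seminorms
$\no f_Z=\max_{x\in Z}\no{f(x)}$ with $Z\subset X$ compact and nonempty.

Measures are positive Borel measures, and $\no\cdot_p$ is the norm of $\LY p$.
If $\mu$ is a probability measure, H\"older's inequality gives
\begin{equation}\label{norms}
 \no f_1\le\no f_p\le\no f_\infty\qquad f\in\CoY,\quad 1\le p<\infty .
\end{equation}

\subsection{Vector valued reproducing kernels}

A reproducing kernel is a map $K$ from $X\times X$ to the bounded operators on
$\Y$ with $\sum_{i,j}\scal{K(x_i,x_j)y_j}{y_i}\ge0$ for all finite families
$x_i\in X$, $y_i\in\Y$. Its space $\HK$ is the Hilbert space of functions
$X\to\Y$ that contains every $K(\cdot,x)y$ and satisfies
$\scal{g(x)}{y}=\scal{g}{K(\cdot,x)y}_K$ for $g\in\HK$. As in \cite{CDTU}, $K$
is a \emph{Mercer kernel} if $\HK\subset\CY$ and a \emph{$\Co$-kernel} if
$\HK\subset\CoY$.

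\subsection{Three standard facts}

\begin{itemize}
\item[(HB)] \emph{Let $U$ be a nonempty convex subset of a real normed space,
and suppose that $\no u\ge d>0$ for all $u\in U$. Then some linear functional
$\Lambda$ of norm one satisfies $\Lambda u\ge d$ for all $u\in U$.}

This is the Hahn--Banach separation theorem \cite[Theorem~3.4(a)]{RuF} for $U$
and the open ball of radius $d$ about the origin.

\item[(R)] \emph{A positive linear functional of norm one on $\CoR$ is
integration against a probability measure.}

This is the scalar Riesz theorem \cite[Theorems~2.14 and~6.19]{RuR}.

\item[(D)] \emph{If $\mu$ is a finite measure and $1\le p<\infty$, then $\CoY$
is dense in $\LY p$.}

Indeed, the functions $1_A\,y$, with $A$ Borel and $y\in\Y$, span a dense
subspace, and $1_A$ is an $L^p$ limit of compactly supported continuous
functions \cite[Theorems~2.18 and~3.14]{RuR}.
\end{itemize}
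The proof in \cite{CDTU} also takes the Hahn--Banach theorem, the scalar Riesz
theorem and (D) as known.

\section{Universal kernels: main results}

We adopt the terminology of \cite[Definition~2]{CDTU}.

\begin{definition}
A $\Co$-kernel $K$ is {\bf universal} when $\HK$ is dense in $\LY2$ for every
probability measure $\mu$. A Mercer kernel is {\bf compact-universal} when this
density holds for every compactly supported probability measure.
\end{definition}

\subsection{Universality and $\Co$-kernels}\label{secC0}

The following is \cite[Theorem~1]{CDTU}.

\begin{theorem}\label{main}
For a $\Co$-kernel $K$, the following conditions are equivalent.
\begin{itemize}
\item[{\rm (a)}] $K$ is universal.
\item[{\rm (b)}] $\HK$ is uniformly dense in $\CoY$.
\item[{\rm (c)}] For some $p\in[1,\infty)$, $\HK$ is dense in $\LY p$ for every
probability measure $\mu$.
\end{itemize}
\end{theorem}

The measure needed in the proof comes from the next lemma.

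\begin{lemma}\label{key}
Let $V\subset\CoY$ be nonempty and convex, let $f\in\CoY$, and suppose that
$\no{f-g}_\infty\ge d>0$ for all $g\in V$. Then there is a probability measure
$\mu$ such that
\[
 \int_X\no{f(x)-g(x)}\de\mu(x)\ge d\qquad\text{for all } g\in V .
\]
\end{lemma}

\begin{proof}
For $g\in V$ define $e_g\in\CoR$ by $e_g(x)=\no{f(x)-g(x)}$, and let
\[
 U=\{u\in\CoR\mid u\ge e_g\text{ for some }g\in V\}.
\]
The set $U$ is convex, because $e_{tg+(1-t)g'}\le te_g+(1-t)e_{g'}$ for
$0\le t\le1$, and its elements have norm at least $d$. By (HB) there is a
functional $\Lambda$ of norm one with $\Lambda\ge d$ on $U$. If $u\in U$ and
$0\le v\in\CoR$, then $u+nv\in U$, so $\Lambda u+n\Lambda v\ge d$ for every
$n\in\mathbb N$. This forces $\Lambda v\ge0$. By (R), $\Lambda$ is integration
against a probability measure $\mu$, and $\int_Xe_g\de\mu\ge d$ since
$e_g\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
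By \eqref{norms} and (D), (b) implies (a). Taking $p=2$, (a) implies (c). If
(b) fails, some $f\in\CoY$ has uniform distance $d>0$ from $\HK$.
Lemma~\ref{key} with $V=\HK$ gives a probability measure $\mu$ for which
\[
 \no{f-g}_p\ge\no{f-g}_1\ge d\qquad g\in\HK,\quad 1\le p<\infty .
\]
Hence (c) fails.
\end{proof}

\begin{remark}
The proof uses only the convexity of $\HK$ and the norm of $\Y$, and it loses
no constant. For any Banach space $\Y$, any nonempty convex $V\subset\CoY$ and
any $f\in\CoY$, the lemma and \eqref{norms} give
\[
 \inf_{g\in V}\no{f-g}_\infty=\max_\mu\,\inf_{g\in V}\no{f-g}_{\LY p}.
\]
The maximum is over probability measures, and one measure attains it for all
$1\le p<\infty$.
\end{remark}

\begin{remark}
We compare this with the earlier arguments. The proof in \cite{CDTU} associates
with an annihilating functional $T$ one complex measure for each $y\in\Y$. It
assembles these into a vector measure, proves by an approximation argument that
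the variation is finite, identifies $T$ with the resulting integral, and finds
a density through the duality of vector valued $L^1$ and $L^\infty$. None of
these steps occurs above.

That route can be shortened by Hensgen's construction \cite{He}. One embeds
$\CoY$ in $\Co(X\times B)$, where $B$ is the weak$^*$ compact unit ball of
$\Y^*$, extends $T$ by a second use of the Hahn--Banach theorem, represents the
extension by a complex measure, and projects its total variation onto $X$.
Lemma~\ref{key} needs no auxiliary space, no weak$^*$ compactness, no extension
and no complex or signed measure. The separating functional is itself the
measure we want.
\end{remark}

\subsection{Compact-universality and integral operators}\label{seccompact}

Applied on a compact subset of $X$, the lemma gives \cite[Theorem~3]{CDTU}.

\begin{theorem}
For a Mercer kernel $K$, the following conditions are equivalent.
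\begin{itemize}
\item[{\rm (a)}] $K$ is compact-universal.
\item[{\rm (b)}] $\HK$ is dense in $\CY$ for the compact-open topology.
\item[{\rm (c)}] For some $p\in[1,\infty)$, $\HK$ is dense in $\LY p$ for every
compactly supported probability measure $\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\mu$ is a probability measure with compact support $Z$, then
$\no f_2\le\no f_Z$ on $\CY$. Together with (D), this shows that (b) implies
(a). Taking $p=2$, (a) implies (c). If (b) fails, there are $f\in\CY$, a
compact set $Z$ and $d>0$ with $\no{f-g}_Z\ge d$ for all $g\in\HK$. Apply
Lemma~\ref{key} on the space $Z$ to $f|_Z$ and $V=\{g|_Z\mid g\in\HK\}$, and
extend the resulting measure by zero to $X$. It has compact support, and
$\no{f-g}_p\ge\no{f-g}_1\ge d$ for all $g\in\HK$ and all $p$. Hence (c) fails.
\end{proof}

For completeness we add the operator form of the two notions
\cite[Theorems~2 and~4]{CDTU}; here the argument is the original one. Let $\mu$
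be a probability measure, and suppose that $K$ is a $\Co$-kernel, or that $K$
is Mercer and $\mu$ has compact support. The natural map $i_\mu:\HK\to\LY2$ is
bounded by the closed graph theorem, since convergence in $\HK$ implies
pointwise convergence. By the reproducing property,
\[
 \scal{(i_\mu^*h)(x)}{y}=\scal{h}{K(\cdot,x)y}_2
 =\int_X\scal{K(x,t)h(t)}{y}\de\mu(t),
\]
so $L_\mu=i_\mu i_\mu^*$ is the integral operator with kernel $K$.

\begin{corollary}
A $\Co$-kernel is universal if and only if $i_\mu^*$, or equivalently $L_\mu$,
is injective for every probability measure $\mu$. A Mercer kernel is
compact-universal if and only if the same holds for every compactly supported
probability measure.
\end{corollary}

\begin{proof}
The orthogonal complement of the range of $i_\mu$ is $\ker i_\mu^*$. It equals
$\ker L_\mu$ because $\scal{L_\mu h}{h}_2=\no{i_\mu^*h}_K^2$.
\end{proof}

\appendix

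\section{The dual of $\CoY$}\label{dual}

Nothing above depends on this appendix. It shows that Lemma~\ref{key} also
yields \cite[Theorem~7]{CDTU}, the result from which Theorem~\ref{main} was
first deduced. We exclude $T=0$, for which every probability measure will do.

\begin{theorem}
For every nonzero $T\in\CoY^*$ there is exactly one pair $(\mu,h)$, with $\mu$
a probability measure and $h\in\LY\infty$, such that $\no{h(x)}=\no T$ for
$\mu$-almost all $x$ and
\[
 T(g)=\int_X\scal{g(x)}{h(x)}\de\mu(x)\qquad g\in\CoY .
\]
\end{theorem}

\begin{proof}
We may assume $\no T=1$. Lemma~\ref{key} with $f=0$, $V=\{g\mid T(g)=1\}$ and
$d=1$ gives a probability measure $\mu$ such that $\no g_1\ge1$ whenever
$T(g)=1$. By homogeneity,
\[
 |T(g)|\le\no g_1\le\no g_2\qquad g\in\CoY .
\]
By (D), $T$ extends to the Hilbert space $\LY2$, so $T(g)=\scal gh_2$ for some
$h$ with $\no h_2\le1$. From $|T(g)|\le\no g_\infty\no h_1$ we get
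$\no h_1\ge1$. Therefore
\[
 \int_X\bigl(\no{h(x)}-1\bigr)^2\de\mu(x)=\no h_2^2-2\no h_1+1\le0,
\]
and $\no{h(x)}=1$ almost everywhere.

Let $(\mu',h')$ be a second such pair, and let $w,w'$ be the densities of
$\mu,\mu'$ with respect to $\rho=\mu+\mu'$. The function $wh-w'h'$ belongs to
$L^2(X,\rho;\Y)$ and is orthogonal to $\CoY$, so it vanishes by (D). Taking
norms gives $w=w'$ $\rho$-almost everywhere. Hence $\mu=\mu'$, and $h=h'$
$\mu$-almost everywhere.
\end{proof}

\end{document}
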